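\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}
{\par\addvspace{0.3cm}\noindent{\rm Proof. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}
\newenvironment{proofof}[1]
{\par\addvspace{0.3cm}\noindent{\rm Proof of #1. }}
{\nopagebreak\mbox{}\hfill $\Box$\par\addvspace{0.25cm}}

\renewcommand{\Re}{\mathrm{Re\,}}
\renewcommand{\Im}{\mathrm{Im\,}}
\renewcommand{\rho}{\varrho}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\tb}{\tilde{b}}
\newcommand{\trace}{\mathrm{trace}}

\begin{document}

\title{A short proof of the asymptotics of certain Wiener-Hopf-plus-Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
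\maketitle

\begin{abstract}
We give a short proof of the formulas of Basor and Ehrhardt for
$\det(W_R(a)\pm H_R(a))$ as $R\to\iy$, where $a(\xi)=(\xi^2/(1+\xi^2))^\beta$.
For imaginary $\beta$ the Wiener-Hopf factors of this singular symbol are bounded
and boundedly invertible. This yields, without smoothing the symbol, an exact
comparison with a determinant of beta integrals, which extends to complex $\beta$
by analyticity. We also obtain an error term and the range
$-3/2<\Re\beta\le-1$ that had been left open for the minus sign.
\end{abstract}


\section{Introduction}

Suppose that $a-1\in L^1(\R)$, and put
$$
k(x)=\frac{1}{2\pi}\int_{-\iy}^\iy(a(\xi)-1)e^{-i\xi x}\,d\xi .
$$
On $L^2[0,R]$, let $W_R(a)$ be the identity plus the integral operator with kernel
$k(x-y)$, and let $H_R(a)$ be the integral operator with kernel $k(x+y)$.
Our subject is the behavior for large $R$ of
$$
D_R^\pm(\beta):=\det\Big[W_R(v_\beta)\pm H_R(v_\beta)\Big],\qquad
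v_\beta(\xi):=\left(\frac{\xi^2}{1+\xi^2}\right)^\beta,\qquad \Re\beta>-1/2 .
$$

We first recall what is known. Basor and Widom \cite{BW} treated Wiener-Hopf
determinants with one Fisher-Hartwig singularity by comparing them with Toeplitz
determinants. Kozlowski \cite{Koz} handled several singularities by
Riemann-Hilbert methods. For $v_\beta$ these results concern
$\det W_{2R}(v_\beta)$, which is the product $D_R^+(\beta)D_R^-(\beta)$.
The comparison method was carried over to Wiener-Hopf-plus-Hankel operators in
\cite{BEW}, for a symbol with two jumps. Basor and Ehrhardt \cite{BE} then found
the asymptotics of each of $D_R^\pm(\beta)$. Their result supplies the constant
terms in Ehrhardt's work on the sine and Bessel kernel determinants \cite{E1,E2}.

We prove it in the following form, where $G$ denotes the Barnes function \cite{Bar},
for which $G(1+z)=\Gamma(z)G(z)$.

\begin{theorem}\label{t.main}\
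\begin{itemize}
\item[(a)] For $-1/2<\Re\beta<3/2$ and $R\to\iy$,
$$
D_R^+(\beta)=e^{-\beta R}R^{\beta^2/2-\beta/2}(2\pi)^{\beta/2}2^{-\beta^2+\beta/2}
\frac{G(1/2)}{G(1/2+\beta)}\Big(1+O(R\iv)\Big).
$$
\item[(b)] The function $D_R^-$ extends analytically to $\Re\beta>-3/2$.
For $-3/2<\Re\beta<1/2$ and $R\to\iy$,
$$
D_R^-(\beta)=e^{-\beta R}R^{\beta^2/2+\beta/2}(2\pi)^{\beta/2}2^{-\beta^2-\beta/2}
\frac{G(3/2)}{G(3/2+\beta)}\Big(1+O(R\iv)\Big).
$$
\end{itemize}
The error terms are uniform on compact subsets of the two strips.
\end{theorem}

Theorem 1.1 of \cite{BE} is this statement with $o(1)$ in place of $O(R\iv)$ and with
$-1<\Re\beta<1/2$ in the asymptotic formula of (b). Its proof replaces $\xi^2$ by
$\xi^2+\varepsilon^2$ in the numerator of the symbol, and most of the effort goes into
removing $\varepsilon$ again. That step needs an invertibility criterion for Hankel
perturbations of the identity with jump symbols, a stability theorem from \cite{ES},
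and trace norm estimates on the two scales $[\varepsilon,\sqrt\varepsilon]$ and
$[\sqrt\varepsilon,1]$.

None of these is needed here, for two reasons. First, if $\beta$ is imaginary, then the
factors $(\xi/(\xi\pm i))^\beta$ of $v_\beta$ and their reciprocals are bounded, so the
factorization argument applies to $v_\beta$ itself. Second, we keep all Hankel operators on
$L^2(\R_+)$ and write them as integrals of rank one operators. Each trace norm estimate
for them is then an estimate of one scalar integral. Only an operator of the form
$I+\lambda L$ with $0\le L\le I$ has to be inverted outside the range of the Neumann series.

Several ingredients are borrowed. The comparison with a discrete determinant of order
$n\approx R/2$ is the method of \cite{BW,BEW,BE}. These papers also contain the
factorization algebra, the integral over a cut for the Hankel kernel, and the use of the
positivity of the kernel $1/(x+y)$. The Laguerre functions appear in this role in \cite{BEW}.
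Lemma \ref{l.minor} adapts the complementary minor identity behind the proofs of the
Borodin-Okounkov formula in \cite{BW0,Bot}. Analytic continuation from small imaginary
exponents is used in \cite[Sect.~III]{BW}, though there the symbol is still regularized.
Apart from textbook facts, which are stated where they are needed, everything is proved below.

Section \ref{s2} evaluates the discrete determinant. In Section \ref{s3} we collect the
operator theory (Sect.~\ref{s3.1}), prove an exact formula for imaginary $\beta$
(Sect.~\ref{s3.2}), estimate two trace norms (Sect.~\ref{s3.3}), and deduce the theorem
(Sect.~\ref{s3.4}).


\section{The discrete determinants}\label{s2}

We fix one of the two signs from now on and write $D_R$ for $D_R^\pm$. Put
$$
\nu=\mp\tfrac12,\qquad \lambda=\pm\sin\pi\beta=\cos\pi(\beta+\nu),\qquad
S=\{\beta\in\C:|\Re\beta+\nu|<1\}.
$$
Thus $S$ is the strip in Theorem \ref{t.main}, and it contains the imaginary axis.
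Let $c=\cos$ for the upper sign and $c=\sin$ for the lower sign. The transform
$$
(\cC f)(\xi)=\sqrt{2/\pi}\int_0^\iy f(x)c(\xi x)\,dx
$$
is a unitary involution on $L^2(\R_+)$.

Let $E_n$ be the span of the functions $x^ke^{-x}$, $0\le k<n$. Choose a real orthonormal
basis $\ell_0,\dots,\ell_{n-1}$ of $E_n$, and define
\begin{equation}\label{f.dn}
d_n(\beta):=\det\left(\int_0^\iy v_\beta\,(\cC\ell_j)(\cC\ell_k)\,d\xi\right)_{j,k=0}^{n-1}.
\end{equation}
Up to the factor $4^{n\beta}$ this is the Toeplitz-plus-Hankel determinant of
\cite[Sect.~2]{BE}, but we will not use that fact. The evaluation below is the classical
one for the moments of a Jacobi weight.

\begin{proposition}\label{p.disc}
The function $d_n$ is analytic for $\Re\beta>-1-\nu$. Locally uniformly in this half-plane,
as $n\to\iy$,
$$
4^{n\beta}d_n(\beta)=n^{\beta^2/2+\nu\beta}(2\pi)^{\beta/2}2^{-\beta^2/2}
\frac{G(1+\nu)}{G(1+\nu+\beta)}\Big(1+O(n\iv)\Big).
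$$
\end{proposition}
\begin{proof}
Put $u=1/(1+\xi^2)$. The transform of $e^{-\eta x}$ is a constant times
$\eta/(\eta^2+\xi^2)$ or $\xi/(\eta^2+\xi^2)$, respectively. Differentiating at $\eta=1$, we
see that $\cC E_n$ consists of the functions $u\,p(u)$ or $\xi u\,p(u)$, respectively, where $p$
is a polynomial of degree less than $n$. Moreover, $v_\beta=(1-u)^\beta$, and the measure
$u^2\,d\xi$ or $\xi^2u^2\,d\xi$, respectively, becomes $\frac12u^{-\nu}(1-u)^\nu\,du$.

We use the polynomials $u^j$ in the rows and $(1-u)^k$ in the columns. As $d_n(0)=1$,
this gives $d_n(\beta)=\Delta(\beta)/\Delta(0)$ with
$$
\Delta(\beta)=\det\left(\int_0^1u^{j-\nu}(1-u)^{k+\nu+\beta}\,du\right)
=\det\left(\frac{\Gamma(j+1-\nu)\,\Gamma(k+1+\nu+\beta)}{\Gamma(j+k+2+\beta)}\right).
$$
The quotient $\Gamma(j+n+1+\beta)/\Gamma(j+k+2+\beta)$ is a monic polynomial in $j$ of degree
$n-1-k$. Hence the determinant of these quotients is a Vandermonde determinant that does not
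depend on $\beta$, and
\begin{align*}
d_n(\beta)&=\prod_{j=0}^{n-1}\frac{\Gamma(j+1+\nu+\beta)\,\Gamma(j+n+1)}
{\Gamma(j+1+\nu)\,\Gamma(j+n+1+\beta)}\\
&=\frac{G(1+\nu)}{G(1+\nu+\beta)}\cdot\frac{\gamma(n+\nu)\,\gamma(n)}{\gamma(2n)},
\qquad \gamma(z):=\frac{G(1+z+\beta)}{G(1+z)} .
\end{align*}
Barnes' expansion \cite{Bar}, valid as $z\to\iy$ in the right half-plane, reads
$$
\log G(1+z)=\Big(\frac{z^2}{2}-\frac1{12}\Big)\log z-\frac{3z^2}{4}+\frac z2\log2\pi
+\zeta'(-1)+O(z\iv).
$$
It implies that
$\log\gamma(z)=\beta(z\log z-z)+\frac{\beta}{2}\log2\pi+\frac{\beta^2}{2}\log z+O(z\iv)$.
Inserting $z=n+\nu$, $n$ and $2n$ gives the assertion.
\end{proof}


\section{Proof of the main theorem}\label{s3}

\subsection{Preliminaries}\label{s3.1}

We write $\|\cdot\|_1$ for the trace norm and use the following facts from \cite{GK}.
The determinant $\det(I+T)$ is multiplicative, is analytic in $T$ with respect to the trace
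norm, and equals $1+O(\|T\|_1)$ for small $T$. If $X$ is bounded and $T$ is trace class, then
$\det(I+XT)=\det(I+TX)$. If $X_j\to X$ strongly and $T_j\to T$ in the trace norm, then
$X_jT_j\to XT$ in the trace norm. The operator $f\otimes g$ with kernel $f(x)g(y)$ has trace
norm $\|f\|\,\|g\|$. For a projection $P$, the determinant of $PXP$ is taken on the range of $P$.

With $c_\xi(x)=c(\xi x)$, $0\le x\le R$, we have
\begin{equation}\label{f.cont}
W_R(v_\beta)\pm H_R(v_\beta)=I+\frac2\pi\int_0^\iy(v_\beta(\xi)-1)\,c_\xi\otimes c_\xi\,d\xi .
\end{equation}
Here $\|c_\xi\|^2\le R$, and for the sine also $\|c_\xi\|^2\le R^3\xi^2$. The integral therefore
converges in the trace norm, locally uniformly for $\Re\beta>-1-\nu$. So $D_R$ is analytic in this
half-plane, which proves the first claim of Theorem \ref{t.main}(b).

\medskip
Let $\hat f(\xi)=\int f(x)e^{i\xi x}\,dx$ and $\tilde a(\xi)=a(-\xi)$. For $a\in L^\iy(\R)$ and
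$f\in L^2(\R_+)$, let $W(a)f$ and $H(a)f$ be the restrictions to $\R_+$ of the functions with
Fourier transforms $a(\xi)\hat f(\xi)$ and $a(\xi)\hat f(-\xi)$. For even $a$, the operator
$W(a)\pm H(a)$ acts as the Fourier multiplier $a$ on the even or odd extension of $f$.
Thus for imaginary $\beta$,
\begin{equation}\label{f.A}
A_\beta:=W(v_\beta)\pm H(v_\beta)=\cC\,v_\beta\,\cC,\qquad A_\beta\iv=A_{-\beta}.
\end{equation}

Let $H^\iy$ be the algebra of bounded analytic functions in the upper half-plane, and put
$e_\eta(x)=e^{-\eta x}$, $\eta>0$. For $b\in H^\iy$, the operator $W(b)$ multiplies $\hat f$ by $b$,
and $W(\tb)$ is its transpose. In particular, $b\mapsto W(b)$ and $b\mapsto W(\tb)$ are
multiplicative on $H^\iy$, and
\begin{gather}
W(\tb ab)=W(\tb)W(a)W(b),\qquad H(\tb a\tb)=W(\tb)H(a)W(b),\label{f.rules}\\
W(\tb)e_\eta=b(i\eta)e_\eta .\label{f.eig}
\end{gather}

We treat two orthogonal projections $P$ on $L^2(\R_+)$ at the same time. Put
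$\rho(\eta)=(1-\eta)/(1+\eta)$.
\begin{itemize}
\item In the \emph{continuous case}, $P$ projects onto $L^2[0,R]$, and we set
$\theta(\xi)=e^{iR\xi}$ and $\vartheta(\eta)=e^{-R\eta}$.
\item In the \emph{discrete case}, $P$ projects onto $E_n$, and we set
$\theta(\xi)=\big(\frac{1+i\xi}{1-i\xi}\big)^n$ and $\vartheta=\rho^n$.
\end{itemize}
For imaginary $\beta$, the determinant of $PA_\beta P$ is $D_R(\beta)$ in the first case and
$d_n(\beta)$ in the second.

In both cases $\vartheta(\eta)=\theta(i\eta)$, and $U=W(\theta)$ is an isometry with
$U^*=W(\tilde\theta)$. Its range consists of the $f$ that vanish on $[0,R]$, or for which $\hat f$
vanishes at $i$ to order at least $n$, respectively. Therefore
\begin{equation}\label{f.U}
I-P=UU^*,\qquad U^*e_\eta=\vartheta(\eta)e_\eta,\qquad
\|Pe_\eta\|^2=\frac{1-\vartheta(\eta)^2}{2\eta}.
\end{equation}
For fixed $R$ or $n$ the last quantity is bounded on $(0,1)$. For $b\in H^\iy$, the operator $W(b)$
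commutes with $U$, and $W(\tb)$ commutes with $U^*$. Hence
\begin{equation}\label{f.tri}
PW(b)=PW(b)P,\qquad W(\tb)P=PW(\tb)P .
\end{equation}

Finally, for a bounded function $w$ on $(0,1)$ we introduce the Hankel operator
$$
K(w):=\frac1\pi\int_0^1w(\eta)\,e_\eta\otimes e_\eta\,d\eta=\frac1\pi\,\Lambda^*w\Lambda,
$$
where $\Lambda:L^2(\R_+)\to L^2(0,1)$ is the Laplace transform. The kernel of $\Lambda\Lambda^*$ is
$1/(\eta+\eta')$, so $\|\Lambda\|^2\le\pi$ by Hilbert's inequality. It follows that
$\|K(w)\|\le\|w\|_\iy$, that $0\le K(w)\le I$ if $0\le w\le1$, and that $K(w_j)\to K(w)$ strongly
if $w_j\to w$ pointwise and boundedly. Since $\|e_\eta\|^2=1/(2\eta)$, we also have
\begin{equation}\label{f.tr}
\|K(w)\|_1\le\frac1{2\pi}\int_0^1|w(\eta)|\,\frac{d\eta}{\eta}.
\end{equation}


\subsection{An exact formula for imaginary $\beta$}\label{s3.2}

\begin{lemma}\label{l.minor}
If $\|w\|_\iy<1$, then in both cases
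$$
\det\Big[P(I+K(w))\iv P\Big]=\det\Big[(I+K(w))\iv\big(I+K(w\vartheta^2)\big)\Big].
$$
\end{lemma}
\begin{proof}
Write $K=K(w)$. By (\ref{f.U}) and (\ref{f.tr}),
\begin{equation}\label{f.two}
\|KP\|_1\le C\int_0^1|w|\,\eta^{-1/2}\,d\eta,\qquad
\|K(w-w\vartheta^2)\|_1\le C\int_0^1|w|\,d\eta,
\end{equation}
with $C$ independent of $w$. So both determinants exist, and the claim is that
\begin{equation}\label{f.claim}
\det\Big[I-(I+K)\iv KP\Big]=\det\Big[I-(I+K)\iv K(w-w\vartheta^2)\Big].
\end{equation}
If $w$ vanishes near $0$, then $K$ is trace class. As $U^*KU=K(w\vartheta^2)$ by (\ref{f.U}), the two
sides of (\ref{f.claim}) are then $\det(I+KUU^*)/\det(I+K)$ and $\det(I+U^*KU)/\det(I+K)$, which are equal.

In general, replace $w$ by $w\chi_{(\delta,1)}$ and let $\delta\to0$. The inverses in
(\ref{f.claim}) converge strongly by the Neumann series, and the factors to their right converge in the
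trace norm by (\ref{f.two}).
\end{proof}

\begin{proposition}\label{p.exact}
Let $\beta$ be imaginary and $|\lambda|<1$. Then
\begin{align}
e^{\beta R}D_R(\beta)&=\det\Big[\big(I+\lambda K(\rho^\beta)\big)\iv
\big(I+\lambda K(\rho^\beta e^{-2R\eta})\big)\Big],\label{f.exR}\\
4^{n\beta}d_n(\beta)&=\det\Big[\big(I+\lambda K(\rho^\beta)\big)\iv
\big(I+\lambda K(\rho^{\beta+2n})\big)\Big].\label{f.exn}
\end{align}
\end{proposition}
\begin{proof}
\emph{Step 1: factorization.} In the upper half-plane $\xi/(\xi+i)$ has positive real part, so its
principal logarithm $g$ satisfies $|\Im g|\le\pi/2$. Because $\beta$ is imaginary, $b=e^{\beta g}$ and
$1/b$ belong to $H^\iy$. We have $v_\beta=\tb b$. With $\psi=\tb/b$, formulas (\ref{f.A}) and
(\ref{f.rules}) give
$$
A_\beta\iv=W(\tb\iv b\iv)\pm H(\tb\iv\psi\,\tb\iv)=W(\tb)\iv\big(I\pm H(\psi)\big)W(b)\iv .
$$
We invert this identity and apply (\ref{f.tri}). The result is
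\begin{equation}\label{f.fact}
PA_\beta P=B\cdot P\big(I\pm H(\psi)\big)\iv P\cdot\tilde B,\qquad
B=PW(b)P,\quad\tilde B=PW(\tb)P.
\end{equation}
By (\ref{f.tri}), $B$ and $\tilde B$ are one-parameter groups on the range of $P$ as functions of
$\beta\in i\R$. In particular they are invertible.

\emph{Step 2: the Hankel operator.} In the variable $z=i\xi$ the function $\psi$ is the principal power
$((z-1)/(z+1))^\beta$. It is bounded and analytic off $[-1,1]$ and equals $1+O(z\iv)$ at infinity.
Its boundary values at $\eta\in(0,1)$ are $e^{i\pi\beta}\rho^\beta$ from above and
$e^{-i\pi\beta}\rho^\beta$ from below. The kernel of $H(\psi)=H(\psi-1)$ is $h(x+y)$, where, for $x>0$,
$$
h(x)=\frac1{2\pi i}\int_{-i\iy}^{i\iy}(\psi-1)e^{-zx}\,dz
=\frac{\sin\pi\beta}{\pi}\int_0^1\rho(\eta)^\beta e^{-\eta x}\,d\eta .
$$
Here Jordan's lemma was used to fold the path onto the two sides of $[0,1]$. Thus
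$\pm H(\psi)=K(\lambda\rho^\beta)$, and $\|\lambda\rho^\beta\|_\iy=|\lambda|<1$. By Lemma \ref{l.minor},
the determinant of the middle factor in (\ref{f.fact}) is the right side of (\ref{f.exR}) or
(\ref{f.exn}), respectively.

\emph{Step 3: the outer factors.} After conjugating (\ref{f.fact}) by $\tilde B$, it remains to show that
$\det(\tilde BB)$ exists and equals $e^{-\beta R}$ or $4^{-n\beta}$, respectively.

In the discrete case, differentiation of (\ref{f.eig}) at $\eta=1$ shows that $\tilde B$ is triangular in
the basis $x^ke^{-x}$, with diagonal entries $b(i)=2^{-\beta}$. Since $B$ is the transpose of $\tilde B$,
we get $\det(\tilde BB)=4^{-n\beta}$.

In the continuous case, note that $g\in L^2(\R)$ and $|b-1|\le|\beta g|e^{\pi|\beta|/2}$. Hence
$(b-1)/\beta\to g$ in $L^2(\R)$ as $\beta\to0$. The convolution operator on $L^2[0,R]$ with symbol
$f\in L^2(\R)$ has Hilbert-Schmidt norm at most $\sqrt{R/2\pi}\,\|f\|$. So the two groups have bounded
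generators: $B=e^{\beta X}$ and $\tilde B=e^{\beta\tilde X}$, where $X$ and $\tilde X$ are the convolution
operators with symbols $g$ and $\tilde g$. As $g+\tilde g=\log v_1\in L^1(\R)$, their sum is trace class, with
$$
\trace(X+\tilde X)=\frac R{2\pi}\int_{-\iy}^\iy\log\frac{\xi^2}{1+\xi^2}\,d\xi=-R .
$$
Now $\frac{d}{d\beta}(\tilde BB)=\tilde B(X+\tilde X)B$. This shows that $\tilde BB-I$ is trace class and that
$\frac{d}{d\beta}\log\det(\tilde BB)=-R$. Therefore $\det(\tilde BB)=e^{-\beta R}$.
\end{proof}


\subsection{Comparison of the discrete and continuous operators}\label{s3.3}

Let $R\ge2$ and $n=[R/2]$. We compare the last factors in (\ref{f.exR}) and (\ref{f.exn}) with
$I+\lambda L$, where $L:=K(e^{-2R\eta})$. For imaginary $\beta$ put
$$
T_1(\beta):=\lambda K(\rho^\beta e^{-2R\eta})-\lambda L,\qquad
T_2(\beta):=\lambda K(\rho^{\beta+2n})-\lambda L .
$$

\begin{lemma}\label{l.est}
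Both $T_1$ and $T_2$ extend to $\Re\beta>-2$ as analytic functions with values in the trace class.
Uniformly on compact subsets of this half-plane, $\|T_j(\beta)\|_1=O(R\iv)$ as $R\to\iy$.
\end{lemma}
\begin{proof}
We split the integrals defining $T_j$ at $\eta=1/2$.

On $(0,1/2]$ we have $2\eta\le-\log\rho=2\eta+O(\eta^3)$. Write either of the weights
$\rho^\beta e^{-2R\eta}$ and $\rho^{\beta+2n}$ as $e^{-q}$. Then $q-2R\eta=O(\eta+R\eta^3)$, because
$2n=R+O(1)$. For fixed $R$ it follows that $e^{-q}-e^{-2R\eta}=O(\eta)$, locally uniformly in $\beta$.
By (\ref{f.tr}), this part of $T_j$ is trace class and analytic in $\beta$. For large $R$ we also have
$\Re q\ge R\eta$, whence
$$
\int_0^{1/2}\big|e^{-q}-e^{-2R\eta}\big|\,\frac{d\eta}{\eta}
\le C\int_0^\iy(1+R\eta^2)e^{-R\eta}\,d\eta=O(R\iv).
$$

On $[1/2,1)$ we have $\rho\le1/3$. So the weights $e^{-2R\eta}$ and $\rho^{\beta+2n}$ are bounded there and
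are $O(e^{-R})$, and (\ref{f.tr}) applies again. What is left is the term
$$
\frac\lambda\pi\int_{1/2}^1(1-\eta)^\beta\,\Phi(\eta)\,d\eta,\qquad
\Phi(\eta):=(1+\eta)^{-\beta}e^{-2R\eta}\,e_\eta\otimes e_\eta .
$$
On $[1/2,1]$ the function $\Phi$ is smooth in the trace norm, and $\|\Phi\|_1+\|\Phi'\|_1=O(Re^{-R})$.
An integration by parts turns this term into
$$
\frac{\lambda}{\pi(\beta+1)}\left(2^{-\beta-1}\Phi(1/2)+\int_{1/2}^1(1-\eta)^{\beta+1}\Phi'(\eta)\,d\eta\right).
$$
Since $\lambda/(\beta+1)$ is entire, this expression is analytic for $\Re\beta>-2$, and its trace norm is
$O(Re^{-R})$.
\end{proof}


\subsection{Conclusion of the proof and remarks}\label{s3.4}

\begin{proofof}{Theorem \ref{t.main}}
For $\beta\in S$, the number $\lambda=\cos\pi(\beta+\nu)$ is real only if $\beta+\nu$ is real or imaginary,
and then $\lambda>-1$. Hence $1+\lambda t\ne0$ for $0\le t\le1$. Since $0\le L\le I$, the spectral theorem
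shows that $I+\lambda L$ is invertible, with
$$
\|(I+\lambda L)\iv\|\le\max_{0\le t\le1}|1+\lambda t|\iv .
$$
This bound is independent of $R$ and locally bounded in $S$. By Lemma \ref{l.est}, the functions
$$
F_j(\beta):=\det\Big[I+(I+\lambda L)\iv T_j(\beta)\Big],\qquad j=1,2,
$$
are analytic in $S$ and equal $1+O(R\iv)$ uniformly on compact subsets.

For small imaginary $\beta$, Proposition \ref{p.exact} says that
$$
e^{\beta R}D_R(\beta)=Z\,F_1(\beta),\qquad 4^{n\beta}d_n(\beta)=Z\,F_2(\beta),
$$
with the same factor $Z=\det[(I+\lambda K(\rho^\beta))\iv(I+\lambda L)]$, which exists by (\ref{f.tr}).
Consequently,
\begin{equation}\label{f.final}
e^{\beta R}D_R(\beta)\,F_2(\beta)=4^{n\beta}d_n(\beta)\,F_1(\beta).
\end{equation}
Both sides are analytic in $S$, so (\ref{f.final}) holds throughout $S$. Proposition \ref{p.disc} with
$n=R/2+O(1)$ now gives
$$
D_R(\beta)=e^{-\beta R}R^{\beta^2/2+\nu\beta}(2\pi)^{\beta/2}2^{-\beta^2-\nu\beta}
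\frac{G(1+\nu)}{G(1+\nu+\beta)}\Big(1+O(R\iv)\Big).
$$
For $\nu=-1/2$ this is (a), and for $\nu=1/2$ it is (b).
\end{proofof}

We close with two remarks. The condition $\Re\beta>-1$ in \cite{BE} reflects the singularity of $\rho^\beta$ at
$\eta=1$. It disappears through the integration by parts in Lemma \ref{l.est}; a restriction of similar origin
is removed in \cite[Sect.~III]{BW}. The upper bounds on $\Re\beta$ come from the invertibility of
$I+\lambda L$, and we make no claim beyond them.

One point of the new range can be checked directly. For the lower sign and $\beta=-1$, the integral in
(\ref{f.cont}) has the kernel $\min(x,y)$, whose eigenvalues on $[0,R]$ are $R^2/(\pi^2(k+1/2)^2)$, $k\ge0$.
Thus $D_R^-(-1)=\cosh R$. Since $G(3/2)=\sqrt\pi\,G(1/2)$, the leading term in Theorem \ref{t.main}(b) is
$e^R/2$, as it should be.


\begin{thebibliography}{99}

\bibitem{Bar} E.~W. Barnes, \emph{The theory of the $G$-function},
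Quart. J. Pure Appl. Math. 31 (1900), 264--314.

\bibitem{BE} E.~L. Basor and T. Ehrhardt,
\emph{On the asymptotics of certain Wiener-Hopf-plus-Hankel determinants},
New York J. Math. 11 (2005), 171--203; arXiv:math/0502039.

\bibitem{BEW} E.~L. Basor, T. Ehrhardt and H. Widom,
\emph{On the determinant of a certain Wiener-Hopf + Hankel operator},
Integral Equations Operator Theory 47 (2003), 275--288; arXiv:math/0304002.

\bibitem{BW0} E.~L. Basor and H. Widom,
\emph{On a Toeplitz determinant identity of Borodin and Okounkov},
Integral Equations Operator Theory 37 (2000), 397--401.

\bibitem{BW} E.~L. Basor and H. Widom,
\emph{Wiener-Hopf determinants with Fisher-Hartwig symbols},
Oper. Theory Adv. Appl. 147 (2004), 131--149; arXiv:math/0205198.

\bibitem{Bot} A. B\"ottcher,
\emph{One more proof of the Borodin-Okounkov formula for Toeplitz determinants},
Integral Equations Operator Theory 41 (2001), 123--125.

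\bibitem{E1} T. Ehrhardt,
\emph{Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel},
Comm. Math. Phys. 262 (2006), 317--341; arXiv:math/0401205.

\bibitem{E2} T. Ehrhardt,
\emph{The asymptotics of a Bessel-kernel determinant which arises in random matrix theory},
Adv. Math. 225 (2010), 3088--3133; arXiv:1001.2340.

\bibitem{ES} T. Ehrhardt and B. Silbermann,
\emph{Approximate identities and stability of discrete convolution operators with flip},
Oper. Theory Adv. Appl. 110 (1999), 103--132.

\bibitem{GK} I. Gohberg and M.~G. Krein,
\emph{Introduction to the Theory of Linear Nonselfadjoint Operators},
Transl. Math. Monographs 18, Amer. Math. Soc., Providence, 1969.

\bibitem{Koz} K.~K. Kozlowski,
\emph{Truncated Wiener-Hopf operators with Fisher-Hartwig singularities},
arXiv:0805.3902.

\end{thebibliography}

\end{document}
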